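\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Spanning trees with many leaves:\\ random regular graphs are not extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\renewcommand*{\proofname}{\bf Proof}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\maketitle

\centerline{\sc Abstract}

For every large $d$ we construct an infinite series of connected $d$-regular graphs in which each spanning tree has at least
$\frac nd\bigl(\ln d-(\frac32+o(1))\ln\ln d\bigr)$ non-leaves, where $n$ is the number of vertices. The same bound holds for the size of each dominating set.

We also show that the least number of non-leaves in a random $d$-regular graph is
$\frac nd(\ln d-2\ln\ln d+o(1))$. Thus random regular graphs, which are known to be extremal in the leading term, are not extremal in the second one.

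\section{Introduction. Basic notations}

Graphs are finite and simple, except in the pairing model of section~3. We write $V(G)$ for the vertex set of $G$, $d_G(x)$ for the degree of a vertex~$x$ and $\delta(G)$ for the minimum degree. A set $R$ {\it dominates} a vertex if this vertex lies in $R$ or has a neighbor in~$R$.

\begin{defin}
Let $G$ be a connected graph. Then $u(G)$ is the largest number of leaves of a spanning tree of $G$, and $\gamma(G)$ is the least size of a set that dominates all vertices of~$G$.
\end{defin}

\begin{rem}
If $G$ has $n\ge3$ vertices, then $n-u(G)$ is the least size of a dominating set that induces a connected subgraph. Hence $n-u(G)\ge\gamma(G)$.
\end{rem}

How many leaves does the condition $\delta(G)\ge d$ guarantee? Linial conjectured that $n-u(G)\le \frac{3n}{d+1}$. This is true for $d=3,4$ (Kleitman and West~\cite{KW}) and for $d=5$ (Griggs and Wu~\cite{GW}). Karpov~\cite{K} refined the case $d=4$ to a tight bound that also counts vertices of degree~3. Recent bounds for particular $d\ge 6$ are discussed in~\cite{J}.

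For large $d$ the conjecture is false. A random construction of Alon~\cite{A90} gives graphs with $\gamma(G)\ge(1-o(1))\frac nd\ln d$, and random $d$-regular graphs have the same property~\cite{AW}. Caro, West and Yuster~\cite{CWY} proved a matching upper bound on $n-u(G)$. Alon~\cite{A23} sharpened it to
$$n-u(G)\le \frac n{d+1}\bigl(\ln(d+1)+4\bigr)-2 .$$
So the leading term is known, and attention has moved to the scale $\frac nd\ln\ln d$. For example, Li and Zhou~\cite{LZ} recently showed that the largest difference between $n-u(G)$ and $\gamma(G)$ is asymptotic to this quantity when $d$ and $n/d$ are large.

On this scale the first moment calculation for random graphs gives the lower bound $\frac nd(\ln d-2\ln\ln d)$; see~\cite{GLS} for the binomial model. We know of no earlier examples with a better second term. Our main theorem provides them.

\begin{thm}\label{main}
Let $d$ be sufficiently large, let $n\ge d\ln^4d$ and let $dn$ be even. Then there is a connected $d$-regular graph $G$ on $n$ vertices with
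$$n-u(G)\ \ge\ \gamma(G)\ \ge\ \frac nd\Bigl(\ln d-\frac32\ln\ln d-\frac12\ln\ln\ln d-7\Bigr).$$
\end{thm}

No finer analysis of random regular graphs could give this bound, as the next theorem shows. (For greedy algorithms on these graphs see~\cite{DM}.)

\begin{thm}\label{rand}
Fix a sufficiently large $d$. With probability tending to $1$ as $n\to\infty$, a uniformly random $d$-regular graph $G$ on $n$ vertices satisfies
$$\ln d-2\ln\ln d\ \le\ \frac dn\,\gamma(G)\ \le\ \frac dn\bigl(n-u(G)\bigr)\ \le\ \ln d-2\ln\ln d+\frac{11\ln\ln d}{\ln d}.$$
\end{thm}

In inverse form, a random regular graph needs degree of order $k^2e^k$ to force $k\cdot\frac nd$ non-leaves, while degree $O(k^{3/2}\sqrt{\ln k}\,e^k)$ is enough for the graphs of theorem~\ref{main}.

We do not determine the second term of the extremal function: no upper bound with the coefficient $\frac32$ is proved here. Our results also say nothing about small~$d$.

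\section{Proof of theorem 1}

We set $t=\ln d$ for the rest of the paper. In this section $o(1)$ refers to $d\to\infty$. We use Chernoff's bounds and the estimate $\Pr(\xi\ge k)\le (e\,\E\xi/k)^k$ for a binomial variable~$\xi$.

\subsection{General description}

A random set of $\tau n/d$ vertices fails to dominate about $ne^{-\tau}$ vertices. A union bound shows that {\it every} such set fails, provided that $ne^{-\tau}$ exceeds the logarithm of the number of sets. This logarithm is about $t^2n/d$, which explains the coefficient~2.

We reduce the number of essentially different sets. Most vertices of our graph lie in a part $A$, split into large clusters, and the vertices that are hard to dominate lie in a part $B$. All vertices of a cluster have the same neighbors in $B$, so it matters only which clusters are used. Random covering problems with few distinct sets are a familiar tool~\cite{Fe}, and replicated vertices are used in~\cite{LZ}.

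This alone does not improve the coefficient~2. Suppose that $B$ has edges only to $A$. Then its vertices increase $n$ but are useless for dominating $B$. To keep this loss small, $B$ can contain only about $n/t$ vertices, and the gain is cancelled.

Two further ingredients remove this obstacle. First, we put edges inside $B$, so that a vertex of $B$ dominates about as much of $B$ as a vertex of $A$ does. This allows $B$ to contain about $n/\sqrt t$ vertices. Second, we add a small part $X$, adjacent only to $A$. It forces a small dominating set to spend almost all its vertices outside $B$. Hence the new edges give this set few new choices.

Let us fix the parameters:
$$q=\lceil t^2\rceil,\qquad s=\sqrt{t\ln t},\qquad \tau=t-\ln(ts)-5,$$
$$K=2\lceil e^{8s}\rceil,\qquad k=\lceil K^{2/3}\rceil,\qquad D=K+2k,$$
$$a=\Bigl\lfloor\Bigl(1-\frac st\Bigr)\frac dq\Bigr\rfloor,\qquad d'=d-qa .$$
Then $sd/t\le d'\le sd/t+q$ and $D=d^{o(1)}$. Let $b$ be the largest even integer not exceeding $d'/D$, and let $r=d'-Db$. We have
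$$0\le r<2D<b,\qquad Kb\le d',\qquad Kb=(1+o(1))\frac{sd}t. \eqno(1)$$

\subsection{Two auxiliary lemmas}

The first lemma, proved by the usual switching argument, lets us make degrees exactly equal.

\begin{lem}\label{fill}
Let $H$ be a graph on $N\ge20(\Delta+1)$ vertices and let $m>0$. Let $f$ be an integer function on $V(H)$ with even sum, such that $m\le f(v)\le3m$ and $d_H(v)+f(v)\le\Delta$ for all $v$. Then one can add edges to $H$ so that it stays simple and the degree of each vertex $v$ grows by exactly~$f(v)$.
\end{lem}

\begin{proof}
Take a largest set $F$ of new edges in which each $v$ has degree at most $f(v)$. Call $v$ unsaturated if this degree is less than $f(v)$. The unsaturated vertices are pairwise adjacent in $H+F$, so there are at most $\Delta+1$ of them. Therefore
$$|F|\ge m(N-\Delta-1)/2>6m(\Delta+1).$$

Suppose that an unsaturated vertex exists. The total deficiency is even, so we can take unsaturated vertices $v,w$, where $v=w$ only if this vertex lacks at least two edges. Their closed neighborhoods in $H+F$ contain at most $2(\Delta+1)$ vertices and meet at most $6m(\Delta+1)$ edges of $F$. Hence some edge $xy\in F$ avoids both neighborhoods. Replacing $xy$ by $vx$ and $wy$ enlarges $F$, a contradiction.
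\end{proof}

The next graph is the pattern for the edges inside~$B$.

\begin{lem}\label{pattern}
There is a $D$-regular graph $H$ on $qK$ vertices in which every set $S$ with $|S|\le2sq$ leaves at least $\frac12\,qKe^{-|S|/q}$ vertices undominated.
\end{lem}

\begin{proof}
Join each pair of vertices independently with probability $1/q$. The number of sets $S$ under consideration is at most
$$(qK+1)^{2sq}=\exp\bigl((16+o(1))qs^2\bigr). \eqno(2)$$
For a fixed $S$ the number of undominated vertices is binomial with mean
$$(qK-|S|)(1-1/q)^{|S|}=(1-o(1))\,qKe^{-|S|/q},$$
since $|S|/q^2=o(1)$. It is less than $\frac34qKe^{-|S|/q}$ with probability at most $\exp(-qe^{6s}/40)$. By~(2), with probability $1-o(1)$ this happens for no $S$. Moreover, all degrees lie in $[K-k,K+k]$ with probability at least $1-2qK\exp(-K^{1/3}/4)=1-o(1)$.

Fix a graph with both properties. Make it $D$-regular by lemma~\ref{fill} with $m=k$ and $\Delta=D$; the parity condition holds because $K$ is even. Through the new edges a set $S$ dominates at most $3k|S|\le6ksq$ additional vertices. This is $o(qKe^{-2s})$, as $K^{1/3}\ge e^{8s/3}$.
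\end{proof}

\subsection{Construction of a block}

A {\it block} has three disjoint parts $A$, $B$ and $X$.

\smallskip
{\bf A.} This part consists of $q^2$ {\it clusters} of $a$ vertices each. So $|A|=q(d-d')$.

\smallskip
{\bf B.} This part consists of $qK$ {\it classes} of $b$ vertices each. We identify the classes with the vertices of the graph $H$ of lemma~\ref{pattern}. Classes adjacent in $H$ are joined by all possible edges. Inside each class we place an $r$-regular graph, which exists since $b$ is even and $r<b$. Thus each vertex of $B$ has exactly $d'$ neighbors in~$B$.

Next, each vertex of $B$ chooses a uniformly random set of $q$ clusters and is joined to all their vertices. Its degree becomes $d'+qa=d$.

\smallskip
{\bf X.} This part consists of $\lfloor qd/t\rfloor$ vertices. Each is joined to a uniformly random set of $d$ vertices of~$A$.

\smallskip
All random choices are independent. By~(1), a block has at most $qd(1+1/t)$ vertices.

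\begin{lem}\label{block}
With probability $1-o(1)$ the block has the following properties.

$1^\circ$ Each vertex of $A$ has degree at most $d/2$.

$2^\circ$ Each subset of $A$ that dominates $X$ has more than $q(t-2s)$ vertices.

$3^\circ$ Let $S$ be a set of classes and $T$ a set of clusters, with $|S|\le2sq$ and $|S|+|T|\le q\tau$. Then some vertex of $B$ is joined to no cluster of $T$ and lies in a class that $S$ does not dominate in~$H$.
\end{lem}

\begin{proof}
$1^\circ$ For a vertex of $A$, the numbers of its neighbors in $B$ and in $X$ are binomial with means $o(d)$. Each exceeds $d/4$ with probability at most $2^{-d/4}$. It remains to note that $|A|\le d^2$.

\smallskip
$2^\circ$ Fix $Y\subset A$ of size $y=\lfloor q(t-2s)\rfloor$ and put $z=y/(|A|-d)$. We have
$$(t-s)\Bigl(1-\frac{d'}d-\frac1q\Bigr)=t-2s+\ln t-o(1)\ge t-2s,$$
whence $dz\le t-s$. So a given vertex of $X$ has no neighbor in $Y$ with probability at least $(1-z)^d\ge e^{s-1}/d$. Consequently $Y$ dominates $X$ with probability at most $\exp(-qe^{s-2}/t)$. There are at most $|A|^y\le\exp(2qt^2)$ sets $Y$, and $e^s$ grows faster than any power of~$t$.

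\smallskip
$3^\circ$ Fix $S$ and $T$, and put $x=|T|/(q^2-q)\le t/(q-1)$. Then $qx=|T|/q+o(1)$ and $qx^2\le1+o(1)$. A given vertex of $B$ chooses no cluster of $T$ with probability at least
$$(1-x)^q=\exp\Bigl(-qx-\Bigl(\frac12+o(1)\Bigr)qx^2\Bigr)\ge e^{-|T|/q-1}.$$
By lemma~\ref{pattern}, the classes not dominated by $S$ contain at least $\frac12|B|e^{-|S|/q}$ vertices. Their choices are independent. Recall that $|B|=(1+o(1))qsd/t$ and $e^{-\tau}=e^5ts/d$. So the pair $(S,T)$ violates $3^\circ$ with probability at most
$$\exp\Bigl(-\frac12|B|e^{-\tau-1}\Bigr)=\exp\Bigl(-\Bigl(\frac{e^4}2+o(1)\Bigr)qs^2\Bigr)\le\exp(-27qs^2).$$
The number of sets $T$ is at most
$$\sum_{j\le tq}\binom{q^2}j\le\Bigl(\frac{eq}t\Bigr)^{tq}=\exp\bigl((1+o(1))qt\ln t\bigr)=\exp\bigl((1+o(1))qs^2\bigr).$$
Together with~(2) this gives at most $\exp(18qs^2)$ pairs $(S,T)$. The union bound finishes the proof.
\end{proof}

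From now on we fix a block with properties $1^\circ$--$3^\circ$.

\begin{lem}\label{hard}
If a set $R\subset A\cup B\cup X$ dominates $B\cup X$, then $|R|>q\tau$.
\end{lem}

\begin{proof}
Suppose that $|R|\le q\tau$. The vertices of $X$ have neighbors only in $A$. Hence, if we replace each vertex of $R\cap X$ by one of its neighbors, the set $R\setminus B$ turns into a subset of $A$ that dominates $X$. By $2^\circ$ we get $|R\setminus B|>q(t-2s)$, and so $|R\cap B|<2sq$.

Let $S$ be the set of classes that meet $R$, and $T$ the set of clusters that meet $R$. Then $|S|\le2sq$ and $|S|+|T|\le q\tau$. Take the vertex $v\in B$ given by $3^\circ$. Neither its class nor any adjacent class meets $R$. It has no neighbor in $R\cap A$ and no neighbor at all in $X$. Thus $v$ is not dominated, a contradiction.
\end{proof}

\subsection{Joining the blocks}

Take $\ell=\bigl\lfloor n/(qd(1+1/t))\bigr\rfloor$ disjoint copies of the block and add isolated vertices to bring the number of vertices to $n$. Let $W$ consist of the added vertices and of the parts $A$ of all copies. Draw a path through all vertices of $W$. The graph is now connected, and all vertices outside $W$ have degree~$d$.

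For $v\in W$ let $f(v)$ be $d$ minus the current degree of $v$. By $1^\circ$ we have $d/3\le f(v)\le d$. The sum of these numbers is even, since $dn$ is even. Apply lemma~\ref{fill} to the path on $W$, with $m=d/3$ and $\Delta=d$. We obtain a connected $d$-regular graph~$G$.

No new edge is incident to a part $B$ or $X$. Therefore, by lemma~\ref{hard}, a dominating set of $G$ has more than $q\tau$ vertices in each copy of the block. As $\tau<t$ and $n\ge dqt$, we get
$$\gamma(G)\ge \ell q\tau\ge\frac nd\cdot\frac{\tau}{1+1/t}-q\tau\ge\frac nd(\tau-2).$$
Finally, $\tau-2=t-\frac32\ln t-\frac12\ln\ln t-7$. This proves theorem~\ref{main}.

\section{Proof of theorem 2}

Here $d$ is large and fixed, and $o(1)$ refers to $n\to\infty$. Of the parameters of section~2 we keep only $t=\ln d$.

We use the {\it pairing model}: each vertex owns $d$ points, and a uniformly random perfect matching of the $dn$ points defines a multigraph. The following facts can be found in~\cite{W}.

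\smallskip
{\bf F1.} The multigraph is simple with probability bounded away from zero, and in this case it is a uniformly random $d$-regular graph. For $d\ge3$ such a graph is connected with probability $1-o(1)$.

\smallskip
{\bf F2.} Let a function $\varphi$ of the pairing change by at most $c$ when two pairs are replaced by two other pairs on the same four points. Then $\Pr(|\varphi-\E\varphi|\ge x)\le2\exp\bigl(-x^2/(dnc^2)\bigr)$.

\subsection{The lower bound}

This is the standard first moment calculation. Fix a set $R$ of $r=\lfloor(t-2\ln t)n/d\rfloor$ vertices. At most $dr$ of the $d(n-r)$ points outside $R$ are paired with points of $R$. Given their number, they form a uniformly random subset.

Compare it with the subset that contains each outside point independently with probability $p=r/(n-r)$. The size of the latter has integer mean $dr$, so it is at least $dr$ with probability at least $\frac12$. Hence $R$ is dominating with probability at most
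$$2\bigl(1-(1-p)^d\bigr)^{n-r}\le2\exp\Bigl(-\frac nd(t^2-1)\Bigr).$$
Here we used $(1-p)^d\ge(1-O(t^2/d))\,t^2/d$. The number of sets $R$ is at most $(en/r)^r\le d^r\le\exp\bigl(\frac nd(t^2-2t\ln t)\bigr)$. The product of the two bounds tends to zero, and F1 gives the lower bound.

\subsection{The cost of a set}

\begin{defin}
The {\it cost} of a vertex set $R$ is $|R|+2k(R)+3z(R)$, where $k(R)$ is the number of components induced by $R$ and $z(R)$ is the number of vertices not dominated by $R$. Let $\varphi(G)$ be the least cost of a set in~$G$.
\end{defin}

For a connected graph we have $n-u(G)\le\varphi(G)$. Indeed, adding an undominated vertex to $R$ does not raise the cost. If $R$ is dominating and $k(R)>1$, then two components are joined by a path with at most two inner vertices. Adding these does not raise the cost either.

Deleting or adding an edge changes $\varphi$ by at most 3, so F2 applies to $\varphi$. In view of F1 and F2, it is enough to show that in the pairing model
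$$\varphi\le\frac nd\Bigl(t-2\ln t+\frac{10\ln t+2}t\Bigr) \eqno(3)$$
with probability bounded away from zero.

\subsection{A lemma on independent random sets}

We combine the second moment with a concentration inequality, an idea due to Frieze~\cite{Fr}. Put
$$\eta=t^{-2},\qquad \varepsilon=(1-4\eta)\frac dn,\qquad \sigma=t-5\ln t+\frac{10\ln t}t,\qquad g=\Bigl\lceil\frac{\sigma n}d\Bigr\rceil .$$
An {\it $\varepsilon$-random subset} contains each element independently with probability~$\varepsilon$.

\begin{lem}\label{cover}
Let $|P|\ge n/2$ and $1\le m\le n/t^3$. Let $N_1,\dots,N_m$ be independent $\varepsilon$-random subsets of $P$. Let $Y$ be the least number of these sets that a $g$-element subset of $P$ can miss. Then $\E Y\le4t^3nd^{-3/2}$ for large~$n$.
\end{lem}

\begin{proof}
Write $\theta=(1-\varepsilon)^g=e^{-\rho}$. Then $\sigma-4/t\le\rho\le t$, so $\theta\le t^5/d$ and
$$\frac{m\theta}{g(1-\theta)}\le\frac{t^2e^{-(10\ln t-4)/t}}{\sigma(1-\theta)}=t-5\ln t+O(1)\le t-3\ln t. \eqno(4)$$

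Take $g$ disjoint groups of $h=\lfloor d/(3t)\rfloor$ elements of $P$. Let $Z$ count the sets that have one element in each group, no other elements, and meet all $N_i$. Two $g$-element sets with $j$ common elements both meet $N_i$ with probability $1-2\theta+\theta^2e^{\rho j/g}$. Hence
$$\frac{\E Z^2}{(\E Z)^2}\le\E e^{\psi(J)},\quad\text{where}\quad \psi(j)=\frac{m\theta^2(e^{\rho j/g}-1)}{(1-\theta)^2},\quad J\sim\Bin(g,1/h).$$

The function $\psi$ is convex, $\psi(0)=0$ and $\psi(g)=m\theta/(1-\theta)$. So (4) gives $e^{\psi(j)}\le(d/t^3)^j$. For $j>g/t$ we also have $\Pr(J=j)\le(et/h)^j$. The product is at most $2^{-j}$, and these values of $j$ contribute at most~1 in total.

For $j\le g/t$ we have $e^{\rho j/g}-1\le2tj/g$. By~(4) it follows that $\psi(j)\le\lambda j$ with $\lambda=3t^7/d$. These values contribute at most $\E e^{\lambda J}\le\exp(2\lambda g/h)\le\exp(24t^9n/d^3)$. Therefore
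$$\Pr(Y=0)\ge\Pr(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac12\exp(-24t^9n/d^3).$$

Changing one set $N_i$ changes $Y$ by at most 1. The bounded differences inequality~\cite{McD} gives $\Pr(Y=0)\le\exp(-2(\E Y)^2/m)$. Comparing the two estimates, we get $(\E Y)^2\le m(12t^9n/d^3+1)$, as required.
\end{proof}

\subsection{Exposing the pairing}

A point is {\it free} if it is not yet paired. A vertex is {\it untouched} if all its points are free. We expose pairs in two stages.

\smallskip
{\bf Stage 1.} {\it A set with few components that dominates most vertices.}

At each step we select a vertex, put it into a set $R_0$ and pair all its free points. If possible, we select a vertex that was untouched before the previous step and now has exactly one paired point. Such a vertex is adjacent to the previously selected one. Otherwise we select any untouched vertex and call the step a {\it jump}. We stop when at most $n/t^3$ vertices are untouched.

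Let a step begin with $M>n/t^3$ untouched vertices. The selected vertex has at least $d-1$ free points, and a loop or a multiple edge appears with probability $o(1)$. Each new pair reaches an untouched vertex with probability at least $(M-d-1)/n$. Hence $\ln M$ decreases in expectation by at least $(d-2)/n$. Also, the next step is a jump with probability at most $(1-\frac12t^{-3})^{d-1}+o(1)\le d^{-2}$.

The total decrease of $\ln M$ is at most $3\ln t+o(1)$. Thus $\E|R_0|\le(3\ln t+o(1))n/(d-2)$, and the expected number of jumps is at most $1+\E|R_0|/d^2$. The number $k(R_0)$ does not exceed the number of jumps. By Markov's inequality, the bounds
$$|R_0|\le\Bigl(3\ln t+\frac1t\Bigr)\frac nd,\qquad k(R_0)\le\frac n{d^2} \eqno(5)$$
fail with probabilities at most $1-2\eta$ and $\eta$, respectively. So both hold with probability at least $\eta$. We condition on any such outcome of the stage.

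Let $U$ be the set of untouched vertices; $R_0$ dominates all the others. Let $P$ be the set of vertices outside $U$ with at least $(1-\eta)d$ free points. Each vertex of $P$ is adjacent to $R_0$. At most $2|R_0|/\eta$ vertices have more than $\eta d$ paired points, so $|P|\ge n/2$.

\smallskip
{\bf Stage 2.} {\it Dominating the set $U$.}

We take the vertices $v\in U$ in turn and pair all their remaining free points. Call a vertex {\it overloaded} once more than $\eta d$ of its points have been drawn as partners in this stage. At most $dn/t^3$ pairs are exposed, and more than $dn/2$ points stay free. So the number of draws of a given vertex is stochastically dominated by a binomial variable with mean at most $2d/t^3$. This vertex becomes overloaded with probability at most $(2e/t)^{\eta d}\le d^{-5}$.

At the turn of $v$ we also define a set $N_v\subset P$. Let $F$ be the set of points outside $v$ that are free at the start of the turn. List the new partners of $v$ in $F$ in random order, and then the other points of $F$ in random order. By symmetry this is a uniformly random ordering of $F$. Put $p=(1-2\eta)/n$, take an independent variable $\xi\sim\Bin(|F|,p)$, and let $Q$ consist of the first $\xi$ points of the list. Then $Q$ is a $p$-random subset of~$F$.

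A vertex $w\in P$ with at least $(1-2\eta)d$ points in $F$ meets $Q$ with probability at least $1-(1-p)^{(1-2\eta)d}\ge\varepsilon$. These events are independent for different $w$. If such a vertex meets $Q$, we put it into $N_v$ according to an independent coin, biased so that $\Pr(w\in N_v)=\varepsilon$. Every other vertex of $P$ is already overloaded, and we put it into $N_v$ independently with probability~$\varepsilon$.

Whatever happened before the turn of $v$, the set $N_v$ is an $\varepsilon$-random subset of $P$. Hence the sets $N_v$ are independent. All vertices of $N_v$ are neighbors of $v$, unless one of the following occurs:

--- $v$ is overloaded or receives a loop (probability at most $d^{-5}+o(1)$);

--- $\xi>(1-\eta)d$ (probability at most $e^{-\eta^2d/3}$);

--- $N_v$ contains a vertex overloaded before this turn (probability at most $\varepsilon nd^{-5}\le d^{-4}$).

\noindent The sum of these probabilities is at most $d^{-3}$.

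Let $R_1\subset P$ be a $g$-element set that misses the least number of the sets $N_v$, and let $R=R_0\cup R_1$. By lemma~\ref{cover},
$$\E z(R)\le4t^3nd^{-3/2}+nd^{-3}\le5t^3nd^{-3/2}.$$
Since all vertices of $R_1$ are adjacent to $R_0$, we have $k(R)\le k(R_0)$. By~(5) and Markov's inequality, with conditional probability at least $\frac12$ the cost of $R$ is at most
$$\Bigl(3\ln t+\frac1t\Bigr)\frac nd+g+\frac{2n}{d^2}+\frac{30t^3n}{d^{3/2}}\le\frac nd\Bigl(t-2\ln t+\frac{10\ln t+2}t\Bigr).$$
Thus (3) holds with probability at least $\eta/2$, which does not depend on $n$. This proves theorem~\ref{rand}.

\end{document}
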